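\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Nm}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{REM}[THM]{Remark}

\title{The leaf threshold for log-concave independence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attach $\ell_v\geq1$ leaves to each vertex $v$ of a graph. We ask which degrees $d_v$ force the resulting independence sequence to be log-concave. Using Lorentzian polynomials, we show that $d_v\leq \ell_v+1$ always suffices. This extends a theorem of Bendjeddou and Hardiman from caterpillars of size $4$ to every size at least $2$. We then find the exact threshold $\Delta(\ell)=5,13,20,28,\ldots$, which comes from uniqueness for the hard-core model and equals $e^2\ell+O(1)$. With at most finitely many exceptions in total, $d_v\leq\Delta(\ell_v)$ implies log-concavity, whereas for each $\ell$ there are infinitely many counterexamples of maximum degree $\Delta(\ell)+1$.
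\end{abstract}

\maketitle

\section{Introduction}

The \emph{independence sequence} of a graph $H$ records the number $i_k(H)$ of sets of $k$ pairwise non-adjacent vertices. Its generating function $I(H;x)$ is the \emph{independence polynomial}. This polynomial is real-rooted when $H$ is claw-free \cite{CS}, while for general graphs the sequence may rise and fall in any pattern \cite{AMSE}. This paper concerns a local condition which allows claws and still controls the sequence: the presence of enough leaves. We begin with two definitions.

\begin{DEF}
A positive sequence $(b_0,\dots,b_N)$ is \emph{log-concave} if $b_k^2\geq b_{k-1}b_{k+1}$ for $0<k<N$.
\end{DEF}

\begin{DEF}
Given a graph $G$ and positive integers $\ell=(\ell_v)_{v\in V(G)}$, let $G^\ell$ be the graph obtained by attaching $\ell_v$ new leaves to each vertex $v$. We write $d_v$ for the degree of $v$ in $G$, and $N=\sum_v\ell_v$ for the independence number of $G^\ell$.
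\end{DEF}

Let $W_r$ be the caterpillar consisting of a path on $r$ vertices with one leaf at each, and let $R_{W_r}$ replace every edge of a graph by $W_r$, the ends of the path being the ends of the edge. Bendjeddou and Hardiman \cite{BH24} proved that all graphs in the image of $R_{W_4}$ have log-concave independence sequences. Liu and Tang \cite{LT} extended their glueing method to versions of $W_4$ in which cliques take the place of leaves. Both results rely on the two subdividing vertices in every edge. Our first theorem needs no subdivision.

\begin{THM}\label{thm:all}
If $d_v\leq\ell_v+1$ for all $v$, then the independence sequence of $G^\ell$ is log-concave. In particular, so is that of every graph in the image of $R_{W_r}$, for every $r\geq2$.
\end{THM}

To describe how far the hypothesis can be relaxed, put
\[
\Lambda(\ell)=\sup_{x>0}\frac{x}{(1+x)^\ell}=\frac{(\ell-1)^{\ell-1}}{\ell^\ell},\qquad
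\lambda_c(d)=\frac{(d-1)^{d-1}}{(d-2)^d},
\]
with $0^0=1$ and $\lambda_c(d)=\infty$ for $d\leq2$. The number $\lambda_c(d)$, which decreases with $d$, is the uniqueness threshold of the hard-core model on the $d$-regular tree. Both fractions are in lowest terms, so comparing numerators and denominators shows that they are never equal.

\begin{DEF}
Let $\Delta(\ell)$ be the largest $d$ such that $\Lambda(\ell)<\lambda_c(d)$. Its first values are $5,13,20,28,35$, and $\Delta(\ell)=e^2\ell+O(1)$.
\end{DEF}

\begin{THM}\label{thm:below}
There is an absolute constant $N_0$ with the following property. If $d_v\leq\Delta(\ell_v)$ for all $v$ and $N\geq N_0$, then the independence sequence of $G^\ell$ is log-concave.
\end{THM}

\begin{THM}\label{thm:above}
For every integer $\ell\geq1$ there are infinitely many bipartite graphs $G$ of maximum degree at most $\Delta(\ell)+1$ such that attaching $\ell$ leaves to every vertex of $G$ gives an independence sequence which is not log-concave.
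\end{THM}

Thus no value of $\Delta$ can be increased in Theorem~\ref{thm:below}. For $\ell\geq N_0$ there are no exceptions at all: attaching $\ell$ leaves to every vertex makes all graphs of maximum degree at most $d$ log-concave if and only if $d\leq\Delta(\ell)$. We have not been able to remove the condition $N\geq N_0$ in general.

We briefly outline the proofs. For Theorem~\ref{thm:all} we use the coloured independence polynomial of \cite{BH24}, giving one colour to each vertex together with its leaves. Instead of glueing, we bound its Hessians directly in terms of correlations in the hard-core model. For Theorem~\ref{thm:below} we view the size of a random independent set as a mixture of binomial laws; related mixtures appear in \cite{Lev,LVZ}, and local limit theorems for the hard-core model in \cite{JPSS}. The exact threshold is reached because of a cancellation. Correlations can only become large when $x/(1+x)^{\ell_v}$ is near its maximum, and there occupying $v$ has almost no effect on the expected size. For Theorem~\ref{thm:above} we iterate the phase gadgets of Sly and Sun \cite{SS} until the size becomes bimodal.

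Much of the interest in leaves comes from the question of Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} on unimodality for forests. A positive answer was recently given for large forests \cite{FLNYZ}, and then for all forests by Zhang and Li (see \cite{LVZ}). Log-concavity can fail for trees \cite{KL}. It does hold for a fixed tree once sufficiently many leaves are attached to every vertex \cite{GH}, and Levit \cite{Lev} proved it for $G^\ell$ when $G$ is any forest and $\ell\equiv1$. Levit's theorem has no degree restriction and is not implied by ours. Theorem~\ref{thm:above} shows that it does not extend to bipartite graphs of maximum degree $6$.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} collects tools on Lorentzian polynomials and the hard-core model. Sections~\ref{sec:all}, \ref{sec:below} and~\ref{sec:above} prove the three theorems in turn.

\subsection{Conventions}
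Graphs are finite and simple, and a set of vertices is identified with the subgraph it induces. We write $e_v$ for a standard basis vector and $|\kappa|$ for the sum of the entries of $\kappa$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentzian polynomials}
A homogeneous polynomial of degree $N$ with non-negative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $N-2$ has a Hessian with at most one positive eigenvalue \cite[Theorem 2.25]{BH20}. This class is closed under differentiation and under setting a variable to zero. Let $\Nm$ be the linear map $z^\alpha\mapsto z^\alpha/\alpha!$. If $\Nm f$ and $\Nm g$ are Lorentzian, then so is $\Nm(fg)$ \cite[Corollary 3.8]{BH20}. For positive $b_k$, the polynomial $\Nm\sum_k b_kx^ky^{N-k}$ is Lorentzian exactly when $(b_k)$ is log-concave \cite[Example 2.26]{BH20}. The next lemma is a standard consequence; compare \cite{BLP}.

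\begin{LEMMA}\label{lem:lor}
Let $w$ be positive on the integer box $\prod_v\{0,\dots,\ell_v\}$ and zero elsewhere. Suppose that, for every $\kappa$ in the box, the matrix
\begin{equation}\label{eq:hess}
\big(w(\kappa+e_u+e_v)\,w(\kappa)-w(\kappa+e_u)\,w(\kappa+e_v)\big)_{u,v}
\end{equation}
is negative semidefinite. Then $b_k=\sum_{|\kappa|=k}w(\kappa)$ is log-concave.
\end{LEMMA}

\begin{proof}
Let $f=\sum_\kappa w(\kappa)z^\kappa y^{N-|\kappa|}$. Its support is the set of lattice points of a box with a given coordinate sum, so it is M-convex. The Hessian of $\partial_z^\kappa\partial_y^{N-2-|\kappa|}\Nm f$ vanishes if $\kappa$ is outside the box. Otherwise its $(y,y)$ entry is $w(\kappa)>0$, and the corresponding Schur complement is \eqref{eq:hess} divided by $w(\kappa)$. Hence $\Nm f$ is Lorentzian.

For $u\ne v$ and $g=\sum_{j=0}^Nz_u^jz_v^{N-j}$, the polynomial $\Nm g=(z_u+z_v)^N/N!$ is Lorentzian. The coefficient of $z_v^N$ in $fg$ is $f|_{z_v=z_u}$. Therefore $\Nm(f|_{z_v=z_u})=\partial_{z_v}^N\Nm(fg)|_{z_v=0}$ is Lorentzian. Repeating this identifies all the $z_v$.
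\end{proof}

\subsection{The hard-core model}
Fix activities $\lambda_v>0$ on $G$. The \emph{hard-core model} on an induced subgraph $H$ picks an independent set $S$ with probability $\prod_{v\in S}\lambda_v/Z(H)$. Let $\xi_v$ be the indicator of $v\in S$. For a function $f$ of $S$, put
\[
\mu_H(v)=\E\,\xi_v,\quad R_H(v)=\frac{\mu_H(v)}{1-\mu_H(v)},\quad
A_H(v,f)=\E[f\mid\xi_v=1]-\E[f\mid\xi_v=0].
\]
Let $v_1,\dots,v_m$ be the neighbours of $v$ in $H$, and let $H_i=H-\{v,v_1,\dots,v_{i-1}\}$. We drop the arguments for the pair $(H,v)$ and use a subscript $i$ for $(H_i,v_i)$. For $Y=\sum_wc_w\xi_w$ and $A=A_H(v,Y)$ we have
\begin{equation}\label{eq:rec}
R=\lambda_v\prod_i(1-\mu_i),\qquad A=c_v-\sum_i\mu_iA_i.
\end{equation}
The first identity is Weitz's telescoping product \cite{Wei}. The second is its logarithmic derivative at $t=0$ when each $\lambda_w$ is replaced by $\lambda_we^{tc_w}$, since $(\log R)'=A$ and $\mu'=\mu(1-\mu)A$.

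Call $(H,v)$ a \emph{branch} if $m\leq d_v-1$. Every $(H_i,v_i)$ is a branch, so statements about branches can be proved by induction on $|H|$.

The next lemma adapts the potential method of \cite{LLY} and its use for covariances \cite{ALO,CLV}. We need a form in which each vertex has its own distance from criticality.

\begin{LEMMA}\label{lem:cov}
Suppose that $\lambda_v\leq1$ and $\delta_v:=\frac14(1-\lambda_v/\lambda_c(d_v))>0$ for all $v$. Let $Y=\sum_vc_v\xi_v$ and $\gamma=\max_v|c_v|\sqrt{\lambda_v}/\delta_v$. The following hold on every induced subgraph $H$.
\begin{enumerate}
\item[(a)] $\mu_H(v)A_H(v,Y)^2\leq4\gamma^2$ for all $v\in H$.
\item[(b)] $\Var Y\leq2\sum_vc_v^2\lambda_v/\delta_v$.
\item[(c)] If $d_v$, $|c_v|$ and $1/\delta_v$ are at most $D$ on $H$, then the third cumulant of $Y$ is $O_D(|H|\gamma^2)$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Let $K=\sum_i\sqrt{\mu\mu_i}$, and note that all marginals are at most $1/2$. We claim that $K\leq1-\delta_v$ on branches. This is clear if $b=d_v-1\leq1$. Otherwise pad the $\mu_i$ with zeros to $b$ terms, let $t$ be their mean, and put $\theta=\lambda_v/\lambda_c(d_v)$. Then $K^2\leq\mu b^2t$ and $R\leq\lambda_v(1-t)^b$. On $[0,1]$ the function $(b^2t-1)(1-t)^b$ has maximum $1/\lambda_c(d_v)$, attained at $t=1/b$. Hence $R(b^2t-1)\leq\theta$, and
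\[
K^2\leq\frac{R+\theta}{1+R}\leq\frac{1+\theta}2=1-2\delta_v,
\]
which proves the claim. Omitting the last neighbour only increases $R$, so $K\leq\frac32-\delta_v$ for every pair.

By \eqref{eq:rec}, $\sqrt\mu|A|\leq\gamma\delta_v+K\max_i\sqrt{\mu_i}|A_i|$. By induction $\sqrt\mu|A|\leq\gamma$ on branches, and (a) follows.

Put $\rho_v=\delta_v/\sqrt{\lambda_v}$. We have $\Cov(\xi_u,Y)=\mu(1-\mu)A$ at the vertex $u$. Applying (a) to $c_v=\pm\rho_v$ with suitable signs gives $\sum_v|\Cov(\xi_u,\xi_v)|\rho_v\leq2\sqrt{\lambda_u}$. Now (b) follows from $2|c_uc_v|\leq c_u^2\rho_v/\rho_u+c_v^2\rho_u/\rho_v$.

Differentiating \eqref{eq:rec} gives $A'=-\sum_i(\mu_iA_i'+\mu_i(1-\mu_i)A_i^2)$, so
\[
\sqrt\mu|A'|\leq K\max_i\sqrt{\mu_i}|A_i'|+D\gamma^2.
\]
Thus $\sqrt\mu|A'|$ is at most $D^2\gamma^2$ on branches and at most $2D^2\gamma^2$ in general. It follows that $\mu''=\mu(1-\mu)(A'+(1-2\mu)A^2)=O_D(\gamma^2)$. The third cumulant is $\sum_vc_v\mu_H(v)''$, which proves (c).
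\end{proof}

\section{Colouring by stars}\label{sec:all}

We prove a weighted form of Theorem~\ref{thm:all}.

\begin{THM}\label{thm:weighted}
Suppose that $d_v\leq\ell_v+1$ and $0<a_v\leq1$ for all $v$. Then the coefficients of
\[
P(x)=\sum_{S\ \mathrm{independent\ in}\ G}\ \prod_{v\in S}a_vx\prod_{v\notin S}(1+x)^{\ell_v}
\]
are log-concave.
\end{THM}

\begin{proof}
Replace $x$ by $z_v$ in the factor belonging to $v$. The coefficient of $z^\kappa$ is then
\[
w(\kappa)=Z(T)\prod_v\binom{\ell_v}{\kappa_v},\qquad T=\{v:\kappa_v=1\},
\]
where the activities are $\lambda_v=a_v/\ell_v$. We check the hypothesis of Lemma~\ref{lem:lor}. Fix $\kappa$. The rows of \eqref{eq:hess} with $\kappa_v=\ell_v$ vanish. On the other indices put
\[
M_{uv}=\frac{w(\kappa+e_u+e_v)\,w(\kappa)}{w(\kappa+e_u)\,w(\kappa+e_v)}.
\]
We must show that $(M_{uv}-1)$ is negative semidefinite. If $\kappa_v\geq2$, then $M_{vv}\leq1$ and $M_{uv}=1$ for $u\neq v$. We may therefore restrict to $U=O\cup\{v\in T:\ell_v\geq2\}$, where $O=\{v:\kappa_v=0\}$.

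For $v\in U$ write $R_v=R_{T\cup v}(v)\leq1/\ell_v$ and $\mu_v=R_v/(1+R_v)$. Put $c=10/3$, and define
\[
\rho_v=\begin{cases}\ell_v(1+R_v),&v\in O,\\ c/(1+R_v),&v\in T,\end{cases}
\qquad
\eta_v=\begin{cases}1,&\ell_v\leq3,\\0,&\ell_v\geq4.\end{cases}
\]
By Gershgorin's theorem it suffices to prove that, for all $u\in U$,
\begin{equation}\label{eq:dom}
\sum_{v\in U\setminus u}|M_{uv}-1|\rho_v\ \leq\ 1+\eta_u\mu_u\ \leq\ (1-M_{uu})\rho_u.
\end{equation}

\smallskip\noindent\emph{Step 1: the diagonal.}
Write $\ell=\ell_u$. If $u\in O$, then $M_{uu}=(\ell-1)/(2\ell(1+R_u)^2)$, so $(1-M_{uu})\rho_u\geq1+R_u$, as required. If $u\in T$, then
\[
M_{uu}=\frac{2(\ell-2)(1+R_u)}{3(\ell-1)}\leq\frac23-\frac4{3\ell(\ell-1)}.
\]
As $(1+\eta_u\mu_u)(1+R_u)=1+(1+\eta_u)R_u$, it is enough that
\[
1+\frac{1+\eta_u}\ell\leq\frac{10}9+\frac{40}{9\ell(\ell-1)}.
\]
This holds for $\ell=2,3$, and for $\ell\geq4$ it reads $\ell^2-10\ell+49\geq0$.

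\smallskip\noindent\emph{Step 2: the off-diagonal entries as influences.}
Let $\chi_v$ indicate that $v$ has no neighbour in $S$. Put $f_v=1-\xi_v$ for $v\in T$, and $f_v=1+\lambda_v\chi_v$ for $v\in O$. For distinct $u,v\in U$, with $\triangle$ denoting symmetric difference,
\[
M_{uv}=\frac{Z(T\triangle u\triangle v)\,Z(T)}{Z(T\triangle u)\,Z(T\triangle v)}=\frac{\E_{T\triangle u}f_v}{\E_Tf_v},
\quad\text{so}\quad
|M_{uv}-1|=\frac{\mu_u|A_{T\cup u}(u,f_v)|}{\E_Tf_v}.
\]
Here $\E_Tf_v$ is $1/(1+R_v)$ for $v\in T$ and $1+R_v$ for $v\in O$. The left side of \eqref{eq:dom} is therefore at most
\begin{equation}\label{eq:row}
\mu_u\Big(c\sum_{v\in T\setminus u}|A_{T\cup u}(u,\xi_v)|+\sum_{v\in O\setminus u}|A_{T\cup u}(u,\chi_v)|\Big).
\end{equation}
Now give the vertices of $O\setminus u$ a small activity $\tau$ instead, and work on $T\cup O$. Take $Y=\sum c_v\xi_v$ with $c_u=0$, with $|c_v|=c$ on $T\setminus u$, and with $|c_v|=1/\tau-5\ell_v$ on $O\setminus u$. For $v\in O\setminus u$ we have $\E[\xi_v\mid\xi_u]=\frac\tau{1+\tau}\E[\chi_v\mid\xi_u]$. Hence, for suitable signs, \eqref{eq:row} is the limit as $\tau\to0$ of $\mu A$ at the pair $(T\cup O,u)$.

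\smallskip\noindent\emph{Step 3: bounding the influence.}
Consider any pair $(H,v)$ with $v\in T\cup u$. Put $\ell=\ell_v$, $s=\sum_i\mu_i$ and $Q=\prod_i(1-\mu_i)^{-1}\geq e^s$. We claim that $cs\leq\ell(Q-1)+\eta_v$. For $\ell\geq4$ this follows from $Q-1\geq s$, and for $\ell=2,3$ from $2e^s-1\geq4s$. For $\ell=1$ there are at most two neighbours, so $s/Q\leq s(1-s/2)^2\leq8/27<1/c$. Since $\mu\leq1/(1+\ell Q)$, the claim gives
\begin{equation}\label{eq:local}
\mu(\ell+1+cs)\leq1+\eta_v\mu.
\end{equation}
We deduce by induction that $\mu|A|\leq1+c\mu$ on all branches avoiding $u$. A branch has at most $\ell_v$ neighbours, so \eqref{eq:rec} gives $\mu|A|\leq\mu(|c_v|+\ell_v+cs)$. For $v\in T$ this is at most $c\mu+1$, by \eqref{eq:local}. For $v\in O$ it is at most $\mu/\tau\leq1$, as $s\leq\ell_v$. At $u$ itself, \eqref{eq:rec} and \eqref{eq:local} now give
\[
\mu|A|\leq\mu(\ell_u+1+cs)\leq1+\eta_u\mu.
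\]
Letting $\tau\to0$ completes the proof of \eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
When all $a_v=1$ we have $P(x)=I(G^\ell;x)$. Apart from isolated vertices, a graph in the image of $R_{W_r}$ has the form $G^\ell$, with $\ell_v=d_v$ at the original vertices and $(\ell_v,d_v)=(1,2)$ at the subdividing ones. Isolated vertices contribute factors $1+x$, which preserve log-concavity.
\end{proof}

\begin{REM}
Taking $a_v=1/j$ and rescaling $x$ allows every leaf to be replaced by a clique $K_j$ joined completely to its vertex. Up to linear factors, this gives the polynomials of the graphs $E_{\mathcal G_4(j,m,0,s)}(G)$ of \cite{LT}, which include both families of trees exhibited there. Their graphs with third parameter non-zero are not covered.
\end{REM}

\section{Log-concavity below the threshold}\label{sec:below}

In this section $d_v\leq\Delta(\ell_v)$ for all $v$. For $x>0$, let $X$ be the size of a random independent set of $G^\ell$ with activity $x$ at every vertex, so that $\P(X=j)$ is proportional to $i_jx^j$. Put
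\[
p=\frac x{1+x},\qquad q=1-p,\qquad\sigma^2=Npq.
\]
The part $S$ of the set lying in $G$ follows the hard-core model with $\lambda_v=pq^{\ell_v-1}\leq\Lambda(\ell_v)\leq1/\ell_v$. Given $S$, the variable $X-|S|$ is binomial with parameters $M=N-\sum_{v\in S}\ell_v$ and $p$. Thus
\[
\E[X\mid S]=Np+\sum_vc_v\xi_v,\qquad c_v=1-\ell_vp.
\]
Lemma~\ref{lem:cov} applies, and $\delta_v$ is bounded below by a positive function of $\ell_v$ alone. That function is not bounded away from zero, and the following cancellation makes up for this.

\begin{LEMMA}\label{lem:cancel}
We have $c_v^2\lambda_v/\delta_v\leq30pq$ for all $v$. Consequently $\Var X\leq61\sigma^2$.
\end{LEMMA}

\begin{proof}
Write $\ell=\ell_v$, and note that $4\delta_v\geq1-\lambda_v/\Lambda(\ell)$. If $\ell=1$, then $\lambda_v=p$, $c_v=q$ and $4\delta_v\geq q$. If $\ell\geq2$, put $t=\ell p$. Then $\lambda_v\leq pq\,e^{2-t}$ and
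\[
\frac{\lambda_v}{\Lambda(\ell)}=t\Big(1+\frac{1-t}{\ell-1}\Big)^{\ell-1}\leq te^{1-t}.
\]
Since $e^z-1-z\geq z^2/e$ for $z\geq-1$, we obtain $4\delta_v\geq e^{-t}c_v^2$. The first claim follows as $4e^2<30$. By Lemma~\ref{lem:cov}(b), $\Var X\leq pq\,\E M+60pq|V(G)|\leq61\sigma^2$.
\end{proof}

Let $\varphi(\theta)=\E e^{i\theta(X-\E X)}$.

\begin{LEMMA}\label{lem:decay}
We have $|\varphi(\theta)|\leq\exp(-\sigma^2(1-\cos\theta)/4)$.
\end{LEMMA}

\begin{proof}
Put $a=pq(1-\cos\theta)\leq2pq$, so that $|q+pe^{i\theta}|\leq e^{-a}$. The set $S$ is stochastically dominated by a set which contains each $v$ independently with probability $\lambda_v/(1+\lambda_v)$. With $y_v=e^{-a\ell_v/4}$, this gives
\[
|\varphi(\theta)|\leq\E e^{-aM}\leq\prod_v\frac{\lambda_v+y_v^4}{1+\lambda_v}.
\]
We have $\lambda_v\leq y_v$: use $p\leq e^{-q}$ if $\ell_v=1$, and $q^{\ell_v-1}\leq e^{-\ell_vp/2}$ otherwise. Each factor is therefore at most $(y_v+y_v^4)/(1+y_v)\leq y_v$.
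\end{proof}

\begin{LEMMA}\label{lem:positive}
Along any sequence of triples $(G,\ell,x)$ with $\sigma\to\infty$, we have $\liminf\operatorname{Re}\varphi(u/\sigma)\geq0$ for every real $u$.
\end{LEMMA}

\begin{proof}
Fix $L<L'$, and let $C_L$ denote constants depending only on $L$. Put
\[
Y=\sum_{\ell_v\leq L}c_v\xi_v,\quad Y'=\sum_{\ell_v>L}c_v\xi_v,\quad B=\{v:\ell_v>L'\},\quad\bar Y=\E[Y\mid S\cap B].
\]
We treat separately the four terms of
\[
X-\E X=(Y'-\E Y')+(\bar Y-\E Y)+(Y-\bar Y)+(X-\E[X\mid S]).
\]

At most $N/L$ vertices have $\ell_v>L$, so $\Var Y'\leq60\sigma^2/L$ by Lemmas~\ref{lem:cov}(b) and~\ref{lem:cancel}.

The parameter $\gamma$ of $Y$ satisfies $\gamma^2\leq C_Lpq$. Reveal $\xi_v$ for the vertices of $B$ one at a time. At each stage the undetermined vertices carry a hard-core model on an induced subgraph. The increment of the conditional expectation of $Y$ thus has variance at most $\mu(1-\mu)A^2\leq4\gamma^2$, by Lemma~\ref{lem:cov}(a). Hence $\Var\bar Y\leq4\gamma^2|B|\leq C_L\sigma^2/L'$.

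Next condition on $S\cap B$. On the remaining vertices $d_v$, $|c_v|$ and $1/\delta_v$ are bounded in terms of $L'$. This remains true after tilting the measure by $e^{tY}$, for $|t|\leq t_0(L')$. The tilted activities are still at most $1$ (for $\ell_v=1$, use $pe^q\leq1$), and $\gamma^2=O_{L'}(pq)$. By Lemma~\ref{lem:cov}(c), the conditional cumulant generating function of $Y$ has third derivative $O_{L'}(\sigma^2)$ on $[-t_0,t_0]$. That of $(Y-\bar Y)/\sigma$ is therefore $\nu t^2/2+O_{L'}(|t|^3/\sigma)$ for $|t|\leq t_0\sigma$, where $\nu=\Var(Y\mid S\cap B)/\sigma^2\leq60$. The continuity theorem for moment generating functions, applied along subsequences, gives
\[
\E[e^{iu(Y-\bar Y)/\sigma}\mid S\cap B]=e^{-\nu u^2/2}+o(1),
\]
uniformly in $S\cap B$.

Finally, Taylor expansion of the binomial characteristic function gives
\[
\E[e^{iu(X-\E[X\mid S])/\sigma}\mid S]=e^{-u^2M/(2N)}+o(1),
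\]
uniformly in $S$. The sum $\sum_{\ell_v\leq L}\ell_v\xi_v$ has variance at most $C_LN$ by Lemma~\ref{lem:cov}(b), and $\E\sum_{\ell_v>L}\ell_v\xi_v\leq N/L$. So there is a deterministic $m\in[0,1]$ with $\E|M/N-m|\leq1/L+o(1)$.

Together these estimates give
\[
\varphi(u/\sigma)=e^{-mu^2/2}\,\E e^{-\nu u^2/2}+O_u\big(L^{-1/2}+(C_L/L')^{1/2}\big)+o(1).
\]
The main term is positive. Take the lower limit, then let $L'\to\infty$, and then let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Suppose that $i_k^2<i_{k-1}i_{k+1}$ along a sequence of triples $(G,\ell,k)$ with $N\to\infty$. Choose $x$ so that $\E X=k$. We have
\[
k\leq2Np,\qquad N-k=q\,\E M+\sum_v(\ell_v-1)\E\,\xi_v\leq2Nq,
\]
so $\min(k,N-k)\leq4\sigma^2$. After passing to a subsequence, one of three cases occurs.

\smallskip\noindent\emph{Case 1: $\sigma\to\infty$.}
Writing $P_j=\P(X=j)$, Fourier inversion gives
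\[
\sigma^3(2P_k-P_{k-1}-P_{k+1})=\frac1\pi\int_{-\pi\sigma}^{\pi\sigma}\sigma^2\Big(1-\cos\frac u\sigma\Big)\operatorname{Re}\varphi(u/\sigma)\,du.
\]
By Lemma~\ref{lem:decay} the integrand is dominated by $u^2e^{-u^2/(2\pi^2)}$. By Lemma~\ref{lem:cancel}, $\operatorname{Re}\varphi(u/\sigma)\geq1-31u^2$. Lemma~\ref{lem:positive} and Fatou's lemma now show that the lower limit of the right side is at least $\frac1{2\pi}\int u^2\max(0,1-31u^2)\,du>0$. So eventually $P_k>(P_{k-1}+P_{k+1})/2\geq\sqrt{P_{k-1}P_{k+1}}$, a contradiction.

\smallskip\noindent\emph{Case 2: $k$ is constant.}
The graph $G^\ell$ has $h\geq N$ vertices and $O(N)$ edges. Hence $i_j\sim h^j/j!$ for fixed $j$, and $i_k^2/(i_{k-1}i_{k+1})\to(k+1)/k>1$, a contradiction.

\smallskip\noindent\emph{Case 3: $N-k$ is constant.}
For fixed $j$, counting unoccupied leaves gives
\[
i_{N-j}=\sum_{S}\binom{N-\sum_{v\in S}\ell_v}{j-\sum_{v\in S}(\ell_v-1)}.
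\]
Let $V_r=\{v:\ell_v=r\}$. Fix $S_1=S\cap V_1$, and let $n_2$ count the vertices of $V_2$ with no neighbour in $S_1$. The sets $S$ containing a vertex with $\ell_v\geq3$ contribute $O(N^{j-1})$. Degrees on $V_2$ are at most $13$, so the other sets with $|S\cap V_2|=r$ contribute
\[
\frac{n_2^r}{r!}\cdot\frac{(N-|S_1|)^{j-r}}{(j-r)!}+O(N^{j-1}).
\]
The number of possible $S_1$ is $i_N$. With $U=N-|S_1|+n_2$ and $S_1$ a uniform independent subset of $V_1$, we obtain
\[
i_{N-j}/i_N=\E U^j/j!+O(N^{j-1}).
\]
Here $0\leq U\leq2N$ and $\E U\geq N/2$.

Degrees on $V_1$ are at most $5$, and $1<\lambda_c(5)$. Weitz's strong spatial mixing theorem \cite{Wei} therefore applies: changing a conditioning only at distance at least $r$ from a vertex changes its marginal by $O(e^{-\alpha r})$, for an absolute $\alpha>0$. Now $U-N$ is a signed sum of at most $N$ indicators. Each depends on at most $13$ vertices of $V_1$, and each vertex affects at most $6$ of them. For fixed $r$, all but $O_r(N)$ pairs of these indicators have supports at distance at least $r$, and hence have covariance $O(e^{-\alpha r})$. Thus $\Var U=o(N^2)$, and $i_{N-j}\sim i_N(\E U)^j/j!$. This gives a contradiction as in Case~2.
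\end{proof}

\section{Failure above the threshold}\label{sec:above}

Fix an integer $\ell\geq1$, and put $d=\Delta(\ell)+1$ and $b=d-1$. From now on every vertex receives $\ell$ leaves, so the common activity on the underlying graph is $\lambda=x/(1+x)^\ell\leq1$. Since $\Lambda(\ell)>\lambda_c(d)$, there is an open interval $J_0$ of values of $x$ on which $\lambda$ is strictly monotone and exceeds $\lambda_c(d)$.

\subsection{Phase gadgets}
Consider solutions of $R^\pm=\lambda(1+R^\mp)^{-b}$ with $R^+>R^->0$. Writing $(1+R^+)/(1+R^-)=t=e^{2s}$, we find
\[
R^-=\frac{t-1}{t^b-t},\qquad R^+=t^bR^-,\qquad\lambda=\frac{\sinh(s)\sinh^b(bs)}{\sinh^{b+1}((b-1)s)}.
\]
The last expression increases from $\lambda_c(d)$ to $\infty$ on $s>0$; to see this, take the logarithmic derivative and use that $z\coth z$ is convex and increasing. So each $\lambda>\lambda_c(d)$ determines a unique solution, depending continuously on $\lambda$. Put $u^\pm=R^\pm/(1+R^\pm)$.

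We use the following result of Sly and Sun \cite[Section 4, in particular Proposition 4.2]{SS}.

\begin{PROP}\label{prop:SS}
Fix $n\geq1$, $\varepsilon>0$ and finitely many activities $\lambda>\lambda_c(d)$. There exist a bipartite graph $\Gamma$ of maximum degree at most $d$, disjoint sets $W^+,W^-$ of $n$ \emph{terminals} of degree at most $d-1$, and a function $\Phi(S)\in\{+,-\}$, with the following property. At each of these activities, the joint law of $\Phi$ and the terminal spins $\xi_w$ is pointwise within a factor $1\pm\varepsilon$ of the \emph{ideal law}. Under the ideal law $\Phi$ is uniform and, given $\Phi$, the spins are independent, with mean $u^{\Phi}$ on $W^+$ and $u^{-\Phi}$ on $W^-$.
\end{PROP}

The result is stated in \cite{SS} for one activity. Their random graph and their function $\Phi$ do not depend on $\lambda$, and the approximation holds with probability tending to one, so a union bound covers finitely many activities.

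A \emph{rooted graph} will mean a bipartite graph $F$ of maximum degree at most $d$, with a root $o$ of degree at most $d-1$. Let $X_F$ be the size of a random independent set of $F^\ell$ at activity $x$, and let $\sigma(F)$ be its standard deviation. Put
\[
a(F)=\P(o\in S)\leq\frac\lambda{1+\lambda},\qquad
D(F)=\E X_F-\E[X_F\mid o\notin S]=-\frac{d\log(1-a(F))}{d\log x}.
\]
These are versions of the effective field and magnetisation gap used by Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} to prove hardness of approximation.

To \emph{attach} $F$ at a terminal $w$ is to join $w$ to the root of a new copy of $F$. For the marginal law on $\Gamma$, this multiplies the activity of $w$ by $1-a(F)$. We reweight the ideal law in the same way. After any number of attachments, the two laws agree up to a factor $(1+\varepsilon)/(1-\varepsilon)$. In the ideal law the terminals remain independent given $\Phi$, and an attachment in $W^\pm$ changes the log-odds of $\Phi=+$ by $\mp h(a(F))$, where
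\[
h(a)=\log\frac{1-u^-a}{1-u^+a}.
\]
The function $h$ is increasing, and takes values in $(0,\log2]$ for $0<a\leq1/2$.

\begin{LEMMA}\label{lem:seed}
For every open interval $J\subseteq J_0$, the quantity $|D(F)|$ is unbounded as $x$ ranges over $J$ and $F$ over rooted graphs.
\end{LEMMA}

\begin{proof}
We have $a(K_1)=\lambda/(1+\lambda)$ and $a(K_2)=\lambda/(1+2\lambda)$. Let $h_1,h_2$ be the corresponding values of $h$, which are analytic in $s>0$. As $s\to\infty$ we have $u^+\to1$ and $u^-\to0$, so $h_1\to\infty$ and $h_2\to\log2$. Hence $h_1/h_2$ is not constant on any interval.

Fix $x_0\in J$. Arbitrarily close to $x_0$ we can thus choose $x_1,x_2$, together with positive integers $j_1,j_2$, such that $h_1/h_2<j_2/j_1$ at $x_1$ and $h_1/h_2>j_2/j_1$ at $x_2$. Take $\Gamma$ valid at both points. Attach $K_1$ at $rj_1$ terminals of $W^+$ and $K_2$ at $rj_2$ terminals of $W^-$, and root the resulting graph $F$ at an unused terminal of $W^+$.

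The ideal log-odds of $\Phi=+$ are $r(j_2h_2-j_1h_1)$. As $r\to\infty$ they tend to $+\infty$ at $x_1$ and to $-\infty$ at $x_2$. For large $r$ and small $\varepsilon$, therefore, $a(F)$ is close to $u^+$ at $x_1$ and close to $u^-$ at $x_2$. So $a(F)$ changes by at least $\frac12(u^+-u^-)(x_0)$ over an arbitrarily short interval, and the mean value theorem finishes the proof.
\end{proof}

\subsection{Amplification}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Fix $x_0\in J_0$ and let $g=(u^+-u^-)(x_0)$. Choose $\varepsilon$ small and $k$ large, both in terms of $g$ only. Take $\Gamma$ from Proposition~\ref{prop:SS} at $x_0$, with $k+1$ terminals on each side and error $\varepsilon/2$. By continuity it has error $\varepsilon$ on an open interval $J\subseteq J_0$ containing $x_0$, on which we may also assume $u^+-u^-\geq g/2$. By Lemma~\ref{lem:seed}, we may fix $x\in J$ at which some rooted graph $F$ satisfies
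\begin{equation}\label{eq:large}
|D(F)|\geq(\ell+1)(|V(\Gamma)|+k).
\end{equation}

Given any such $F$, write $a=a(F)$ and $D=D(F)$, and build $F'$ as follows. Attach $F$ at $k$ terminals $w_1,\dots,w_k$ of $W^+$, and take the remaining terminal $o'$ of $W^+$ as the root. Then attach $K_1$ at $j\leq k$ terminals of $W^-$, where $j$ is chosen so that $|jh_1-kh(a)|\leq\log2$. This is possible since $h(a)\leq h_1\leq\log2$. Each value of $\Phi$ now has ideal probability at least $1/3$, and true probability at least $1/4$. In the ideal law, given $\Phi=\pm$, the $\xi_{w_i}$ are independent with mean
\[
m^\pm=\frac{u^\pm(1-a)}{1-u^\pm a},\qquad\text{and}\qquad m^+-m^-\geq g/4.
\]

Given $S\cap V(\Gamma)$, the contributions of the copies of $F^\ell$ to $X_{F'}$ are independent. They have means $\E X_F-D\xi_{w_i}$ and variances at most $2\sigma(F)^2$. The rest of the graph contributes some $X_0$, with $0\leq X_0\leq|D|$ by \eqref{eq:large}. Hence
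\begin{equation}\label{eq:split}
X_{F'}=k\,\E X_F-kDm^\Phi+E_1+E_2,
\end{equation}
where $E_1=X_0-D\sum_i(\xi_{w_i}-m^\Phi)$, the term $E_2$ has mean zero given $S\cap V(\Gamma)$, and
\[
\|E_1\|_2\leq2\sqrt k\,|D|,\qquad\|E_2\|_2\leq\sqrt{2k}\,\sigma(F).
\]

Now condition on $o'\notin S$, an event of probability at least $1/2$. In the ideal law this lowers $\P(\Phi=+)$ by at least $\frac29(u^+-u^-)\geq g/9$, so in the true law it lowers it by at least $g/10$. It changes the mean of $E_1$ by at most $\|E_1\|_2$ and leaves that of $E_2$ unchanged. With $c=g^2/50$ and $k$ large, \eqref{eq:split} gives
\[
|D(F')|\geq\big(g^2k/40-2\sqrt k\big)|D|\geq ck|D|\geq2|D|,\qquad
\sigma(F')\leq3k|D|+\sqrt{2k}\,\sigma(F).
\]
In particular $F'$ satisfies \eqref{eq:large}, and
\[
\frac{\sigma(F')}{|D(F')|}\leq\frac3c+\frac12\cdot\frac{\sigma(F)}{|D(F)|}.
\]
Iterating $F\mapsto F'$ therefore produces infinitely many rooted graphs with $|D(F)|\to\infty$ and $\sigma(F)\leq7|D(F)|/c$.

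For such an $F$, the error $E_1+E_2$ in \eqref{eq:split} has $L^2$ norm at most $(2+10/c)\sqrt k\,|D|$. The main term takes two values at distance $\omega\geq gk|D|/4$, each with probability at least $1/4$. As $k$ is large, Chebyshev's inequality shows that the error exceeds $\omega/10$ in absolute value with probability at most $1/100$. So $X_{F'}$ has mass at least $1/5$ in each of two intervals of length $\omega/5$, and mass at most $1/100$ in the gap of length $4\omega/5$ between them. For large $\omega$, the sequence $\big(i_j((F')^\ell)\,x^j\big)_j$ is thus not unimodal, and the independence sequence of $(F')^\ell$ is not log-concave.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:below} and~\ref{thm:above} identify the degree that a vertex with $\ell$ leaves can support, for every $\ell$, up to finitely many graphs. We expect that there are no exceptional graphs, so that $d_v\leq\Delta(\ell_v)$ always implies log-concavity. This remains open: the proof of Theorem~\ref{thm:below} gives no value for $N_0$, and Theorem~\ref{thm:all} rules out exceptions only when $d_v\leq\ell_v+1$ for all $v$.

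A second direction is to allow vertices with no leaves. Their activity is unbounded as $x\to\infty$, which suggests the condition $d_v\leq2$. Our arguments use $\ell_v\geq1$ throughout and do not decide this case.

\end{document}
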